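\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Eigenvalue bounds in a homogeneous magnetic field]{A short proof of the Frank--Olofsson bounds\\ for the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Olofsson showed that the eigenvalue sum of a planar Schr\"odinger operator with a homogeneous magnetic field is at most three times its semi-classical approximation by Landau levels. We give a short proof, based on a telescoping sum, which lowers the constant to two. We also simplify the proof of their sharp bound for the harmonic oscillator.
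\end{abstract}

\maketitle

\section{Introduction and main result}

The inequalities of Lieb and Thirring \cite{LiTh} compare the negative eigenvalues of a Schr\"odinger operator with their semi-classical approximation. We study this comparison for $H_B+V$ in $L^2(\R^2)$, where $B>0$,
$$
H_B=\left(-i\partial_1+\tfrac12 Bx_2\right)^2+\left(-i\partial_2-\tfrac12 Bx_1\right)^2 ,
$$
and $V$ is a real, measurable function with locally integrable positive part. We write $t_\pm=\max\{\pm t,0\}$. The spectrum of $H_B$ consists of the Landau levels $(2m+1)B$, $m\in\N_0$, each of which carries $B/2\pi$ states per unit area. The natural form of a Lieb--Thirring inequality is therefore
\begin{equation}\label{eq:fo}
\Tr\left(H_B+V\right)_-\leq \rho_2\ \frac{B}{2\pi}\sum_{m=0}^\infty\int_{\R^2}\left((2m+1)B+V(x)\right)_-\,dx \,.
\end{equation}
In contrast to the usual phase space integral, the right side depends on the field and vanishes if $V\geq -B$.

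A bound of related type goes back to Lieb, Solovej and Yngvason \cite{LiSoYn}. Frank and Olofsson \cite[Theorem 1]{FrOl} proved \eqref{eq:fo} with $\rho_2=3$, and we are not aware of a later simplification or improvement. They use Rumin's method \cite{Ru} to bound the kinetic energy from below by a series in the square root of the density. They then compare this series with a piecewise affine function, which takes a distinction of cases modulo three and careful estimates of $\sum_{k\leq K}\sqrt k$, and they finish with a Legendre transform. Our goal is a direct argument which needs none of these steps. It also gives a stronger result.

\begin{theorem}\label{mainpot}
Let $B>0$. If the integral on the right side is finite, then
\begin{equation}\label{eq:mainpot}
\Tr\left(H_B+V\right)_-\leq\frac1{4\pi}\int_{\R^2}\left(V(x)_-^2-B^2\right)_+\,dx \,.
\end{equation}
Moreover, \eqref{eq:fo} holds for all $V$ with $\rho_2=2$.
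\end{theorem}

The constant $1/4\pi$ in \eqref{eq:mainpot} is optimal for every $B$; see Remark \ref{sharp}. We do not claim this for the value $\rho_2=2$.

The proof combines two known ideas. From Rumin \cite{Ru} we take the representation of the kinetic energy by the spectral projections of $H_B$ onto high energies. From Eden and Foias \cite{EdFo} we take the device of inserting the kernel of a finite rank projection into a one-dimensional Sobolev inequality. The point is to use the \emph{index of the Landau level} as the one-dimensional variable. The Sobolev inequality is then a telescoping sum, and it treats all energy cut-offs at once, whereas Rumin's method estimates each of them separately. That one gains by combining different cut-offs was observed, for $B=0$, by Frank, Hundertmark, Jex and Nam \cite[Section 4]{FHJN}. Their `low momentum averaging', with a sharp cut-off and an exponential weight, gives the non-magnetic analogue of \eqref{eq:mainpot}. For $B=0$ better constants are known \cite{FHJN,ReSc}.

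\bigskip

The other main result of Frank and Olofsson \cite[Theorem 2]{FrOl} says that no excess factor is needed for quadratic potentials.

\begin{theorem}\label{main}
Let $V(x)=\omega_1^2x_1^2+\omega_2^2x_2^2-\mu$ with $\omega_1,\omega_2,\mu>0$. Then \eqref{eq:fo} holds with $\rho_2=1$ for every $B>0$.
\end{theorem}

We reprove this in Section \ref{sec:osc}. The operator is diagonalized as in \cite{FrOl}. The two lemmas about convex functions used there, and the integral representation behind one of them, are replaced by the remark that an interval moving to the right can only leave $(0,\mu)$.

\subsection*{Moments of eigenvalues}

The consequences which are drawn from \eqref{eq:fo} in \cite{FrOl} inherit the new constant. For $\gamma>1$ one has $t_-^\gamma=\gamma(\gamma-1)\int_0^\infty(t+s)_-\,s^{\gamma-2}\,ds$. Applying Theorem \ref{mainpot} to $V+s$ and integrating, as in \cite{AiLi}, we find
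\begin{equation}\label{eq:moments}
\Tr\left(H_B+V\right)_-^\gamma\leq 2\ \frac{B}{2\pi}\sum_{m=0}^\infty\int_{\R^2}\left((2m+1)B+V(x)\right)_-^\gamma\,dx\,,\qquad\gamma\geq1\,.
\end{equation}
In the situation of Theorem \ref{main} the factor $2$ may be dropped.


\section{Proof of Theorem \ref{mainpot}}

\subsection{A pointwise kinetic energy inequality}

We need only the following classical facts about $H_B$; see, for instance, \cite{FrLoWe}. One has $H_B=\sum_{m\geq0}(2m+1)B\,P_m$, where the $P_m$ are mutually orthogonal projections with sum $1$, and $P_m$ has a continuous integral kernel with
$$
\int_{\R^2}|P_m(x,y)|^2\,dy=P_m(x,x)=\frac B{2\pi}\,.
$$
Since $P_mu=P_m(P_mu)$, the Schwarz inequality gives $|P_mu(x)|^2\leq\frac B{2\pi}\|P_mu\|^2$. Hence
\begin{equation}\label{eq:bessel}
\sum_{m=0}^\infty|P_mu(x)|^2\leq\frac B{2\pi}\,\|u\|^2\qquad\text{for all}\ u\in L^2(\R^2),\ x\in\R^2\,.
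\end{equation}

Let $u_1,\dots,u_N$ be orthonormal functions in the form domain of $H_B$. We fix a representative of each of them, so that $Q_ku(x)=u(x)-\sum_{m<k}P_mu(x)$ is defined at every point for every $u$ in their span. We set
$$
\rho(x)=\sum_{n=1}^N|u_n(x)|^2\,,\qquad\tau(x)=\sum_{k=1}^\infty\sum_{n=1}^N|Q_ku_n(x)|^2\,.
$$
As $Q_k=\sum_{m\geq k}P_m$, we have $H_B=B+2B\sum_{k\geq1}Q_k$ in the sense of forms, and so
\begin{equation}\label{eq:kinetic}
\sum_{n=1}^N\langle u_n,H_Bu_n\rangle=\int_{\R^2}\left(B\rho+2B\tau\right)dx\,.
\end{equation}

\begin{proposition}\label{kinen}
For every $x\in\R^2$ and every $w\geq0$,
\begin{equation}\label{eq:kinen}
w\,\rho(x)\leq\tau(x)+\frac B{2\pi}\,w(w+1)\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\rho(x)>0$ and $\tau(x)<\infty$. Consider the normalized function
$$
\psi=\rho(x)^{-1/2}\sum_{n=1}^N\overline{u_n(x)}\,u_n
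$$
and the numbers $z_k=Q_k\psi(x)$, $k\in\N_0$. They satisfy
$$
|z_0|^2=\rho(x)\,,\qquad\sum_{k=1}^\infty|z_k|^2\leq\tau(x)\,,\qquad\sum_{k=0}^\infty|z_k-z_{k+1}|^2\leq\frac B{2\pi}\,.
$$
Indeed, the first relation holds since $Q_0=1$, the second is the Schwarz inequality for the sum over $n$, and the third is \eqref{eq:bessel}, since $z_k-z_{k+1}=P_k\psi(x)$. Expanding $|wz_k-(w+1)z_{k+1}|^2\geq0$ we obtain
$$
w|z_k|^2-w|z_{k+1}|^2\leq|z_{k+1}|^2+w(w+1)\,|z_k-z_{k+1}|^2\,.
$$
Now sum over $k\geq0$. Since $z_k\to0$, the left side telescopes to $w|z_0|^2$, and \eqref{eq:kinen} follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainpot}}

Let $W=(V_--B)_+/(2B)$, so that
$$
V_-\leq B+2BW\qquad\text{and}\qquad 4B^2\,W(W+1)=\left(V_-^2-B^2\right)_+\,.
$$
By \eqref{eq:kinetic} and Proposition \ref{kinen} with $w=W(x)$,
$$
\sum_{n=1}^N\langle u_n,(H_B+V)u_n\rangle\geq2B\int_{\R^2}\left(\tau-W\rho\right)dx\geq-\frac1{4\pi}\int_{\R^2}\left(V_-^2-B^2\right)_+dx\,.
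$$
This holds for every finite orthonormal family in the form domain, and therefore the variational principle gives \eqref{eq:mainpot}. (The same proposition with $N=1$ and $w=2W(x)$ shows that $V_-$ is form bounded with respect to $H_B$ with relative bound at most $1/2$. Thus $H_B+V$ is well defined as a form sum.)

To deduce \eqref{eq:fo} we introduce, for $b>0$ and $t\in\R$,
$$
F_b(t)=4b\sum_{m=0}^\infty\left(t-(2m+1)b\right)_+\,.
$$
The right side of \eqref{eq:fo} is $\frac{\rho_2}{8\pi}\int_{\R^2}F_B(V_-)\,dx$. The sum can be evaluated (compare \cite{FrLoWe,KoWe}). If $t\geq0$ and $n\in\N_0$ is such that $|t-2nb|\leq b$, then only the terms with $m<n$ contribute, and $F_b(t)=4b(nt-n^2b)=t^2-(t-2nb)^2$. In other words,
\begin{equation}\label{eq:dist}
F_b(t)=t^2-d_b(t)^2\qquad\text{for}\ t\geq0\,,\qquad\text{where}\quad d_b(t)=\dist(t,2b\Z)\,.
\end{equation}
Since $d_B\leq B$ and $F_B\geq0$, we have $(t^2-B^2)_+\leq F_B(t)$ for $t\geq0$. Hence \eqref{eq:mainpot} implies \eqref{eq:fo} with $\rho_2=2$.
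\qed

\begin{remark}\label{sharp}
Let $V=-B-\epsilon U$, where $\epsilon>0$ and $U\geq0$ is bounded with $0<\int U\,dx<\infty$. Using an orthonormal basis of the range of $P_0$ as trial functions, we see that the left side of \eqref{eq:mainpot} is at least $\epsilon\Tr P_0UP_0=\epsilon\frac B{2\pi}\int U\,dx$. The right side equals $\epsilon\frac B{2\pi}\int U\,dx+\frac{\epsilon^2}{4\pi}\int U^2\,dx$. Letting $\epsilon\to0$ shows that $1/4\pi$ cannot be replaced by a smaller number.
\end{remark}

\begin{remark}
Optimizing \eqref{eq:kinen} over $w$ and inserting the result into \eqref{eq:kinetic} yields the kinetic energy inequality
$$
\sum_{n=1}^N\langle u_n,H_Bu_n\rangle\geq\int_{\R^2}\left(B\rho+\pi\left(\rho-\tfrac B{2\pi}\right)_+^2\right)dx\,.
$$
\end{remark}


\section{Proof of Theorem \ref{main}}\label{sec:osc}

\subsection{The spectrum of the oscillator}

The changes of variables in the following proof are those of \cite[Subsection 3.1]{FrOl}. We do not need formulas for the two frequencies.

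\begin{lemma}\label{spec}
There are $a\geq B$ and $b>0$ with $ab=\omega_1\omega_2$ such that the spectrum of $H_B+\omega_1^2x_1^2+\omega_2^2x_2^2$ consists of the eigenvalues $(2k+1)a+(2l+1)b$, $k,l\in\N_0$, listed according to multiplicity.
\end{lemma}

\begin{proof}
Conjugation with $e^{-iBx_1x_2/2}$ turns $H_B$ into $-\partial_1^2+(-i\partial_2-Bx_1)^2$. We take the Fourier transform in $x_2$ and write the dual variable as $\omega_2y$. The full operator becomes
$$
-\partial_1^2-\partial_y^2+(Bx_1-\omega_2y)^2+\omega_1^2x_1^2\,.
$$
The potential is a positive definite quadratic form in $(x_1,y)$. Its matrix has determinant $\omega_1^2\omega_2^2$ and a diagonal entry $B^2+\omega_1^2$. Its eigenvalues $a^2\geq b^2$, with $a,b>0$, therefore satisfy $ab=\omega_1\omega_2$ and $a\geq B$. After a rotation the variables separate, and we are left with two one-dimensional oscillators with frequencies $a$ and $b$.
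\end{proof}

\subsection{A comparison of two lattices}

\begin{lemma}\label{lattice}
If $a\geq B$ and $\mu>0$, then $\int_0^\mu F_a(t)\,dt\leq\int_0^\mu F_B(t)\,dt$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist} the claim is that $\int_0^\mu d_a^2\,dt\geq\int_0^\mu d_B^2\,dt$. By the layer cake formula it is enough to show that for every $s>0$
$$
\left|\{t\in(0,\mu):\ d_a(t)<s\}\right|\leq\left|\{t\in(0,\mu):\ d_B(t)<s\}\right|\,.
$$
If $s>B$, the right side is $\mu$ and there is nothing to prove. If $s\leq B\leq c$, then $\{t>0:\ d_c(t)<s\}$ is the disjoint union of $(0,s)$ and the intervals $(2kc-s,2kc+s)$, $k\geq1$. As $c$ increases from $B$ to $a$, each of the latter moves to the right within $(0,\infty)$, so the length of its intersection with $(0,\mu)$ does not increase.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{eq:dist} we have $F_b(t)\leq t_+^2$ for all $t\in\R$. Together with Lemma \ref{spec} this gives
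\begin{align*}
\Tr\left(H_B+V\right)_-&=\frac1{4b}\sum_{k=0}^\infty F_b\left(\mu-(2k+1)a\right)\\
&\leq\frac1{4b}\sum_{k=0}^\infty\left(\mu-(2k+1)a\right)_+^2=\frac1{8\omega_1\omega_2}\int_0^\mu F_a(t)\,dt\,.
\end{align*}
On the other hand, the ellipse $\{\omega_1^2x_1^2+\omega_2^2x_2^2<r\}$ has area $\pi r/(\omega_1\omega_2)$, so the right side of \eqref{eq:fo} with $\rho_2=1$ equals
$$
\frac1{8\pi}\int_{\R^2}F_B(V_-)\,dx=\frac1{8\omega_1\omega_2}\int_0^\mu F_B(t)\,dt\,.
$$
Since $a\geq B$, the theorem follows from Lemma \ref{lattice}.
\qed


\end{document}
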